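\documentclass[11pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb,euscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\def\M{\EuScript{M}}
\def\NN{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[Recurrence spectrum through periodic orbits]
{Recurrence spectrum of conformal repellers through periodic orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of the theorem of Saussol and Wu that, on a conformal repeller,
the points with prescribed lower and upper recurrence rates form a set of full dimension.
It uses neither Markov partitions nor thermodynamic formalism, and it applies to $C^1$ maps.
\end{abstract}

\maketitle

\section{Introduction}
Consider a $C^1$ map $f$ of a compact Riemannian manifold $\M$, with distance $d$.
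The time that a point $x$ needs to come back within distance $r$ of itself is
\[
\tau_r(x)=\inf\{n>0\colon d(f^nx,x)<r\},\qquad \inf\varnothing=\infty.
\]
For many invariant measures the ratio $\log\tau_r(x)/(-\log r)$ converges almost everywhere
to the dimension of the measure. See Saussol, Troubetzkoy and Vaienti \cite{stv} for interval
maps, and Barreira and Saussol \cite{bs1,bs2} for equilibrium states of hyperbolic sets and
repellers. We are concerned with the other possible behaviors of this ratio.

Throughout, $\Lambda\subset\M$ is a \emph{conformal repeller}: it is compact,
$\Lambda=\bigcap_{n\ge0}f^{-n}V$ for some open set $V$, the derivative $D_xf$ is a multiple
of an isometry at each $x\in\Lambda$, and $|Df^n|>1$ on $\Lambda$ for some $n\ge1$.
We do not assume transitivity. Put
\[
E(\alpha,\beta)=\left\{x\in\Lambda\colon
\liminf_{r\to0}\frac{\log\tau_r(x)}{-\log r}=\alpha,\quad
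\limsup_{r\to0}\frac{\log\tau_r(x)}{-\log r}=\beta\right\},
\]
and agree as usual that $\dim_H\varnothing=0$.

\begin{thm}\label{thm:1}
If $\Lambda$ is a conformal repeller of a $C^1$ map, then
\[
\dim_H E(\alpha,\beta)=\dim_H\Lambda
\qquad\text{whenever } 0\le\alpha\le\beta\le\infty.
\]
\end{thm}

For maps with H\"older derivative this is the theorem of Saussol and Wu \cite{sw}, which
followed the result of Feng and Wu \cite{fw} on the full shift. Olsen \cite{o} independently
treated self-conformal sets with a separation condition. Later, Lau and Shu \cite{ls} obtained
an entropy version under specification, Kim and Li \cite{kl} considered other normalizations
on the full shift, and Takahasi \cite{t} studied returns to cylinders for subshifts and
interval maps without specification. We know of no proof other than that of \cite{sw}
for returns to balls in a general conformal repeller.

Most of the work in \cite{sw} lies in the passage from $\Lambda$ to a full shift. One removes
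a neighborhood of the boundary of a Markov partition, induces on a cylinder, and removes the
long excursions. The loss of dimension is controlled by equilibrium states, Bowen's formula
and the spectral perturbation theorem of Keller and Liverani \cite{kel}, applied to transfer
operators with holes. We replace all of this by two observations.

First, the definition of Hausdorff dimension by itself forces $\Lambda$ to contain many
periodic orbits with a common \emph{least} period $N$ and controlled derivative. Shadowing
turns them into a full shift for $f^N$. Second, the returns at times not divisible by $N$,
which this shift does not see, are ruled out by a condition on a single periodic point, and
this condition holds because the orbits are distinct and $N$ is their least period.
The symbolic part also becomes shorter when the close returns are placed at the fixed times
$2^k$ and only their depth is varied. Beyond calculus, the only result used without proof is
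Birkhoff's theorem for a Bernoulli measure.

Several ingredients are borrowed. The idea of repeating a marked prefix and ending each copy
with a wrong letter is due to Feng and Wu \cite{fw}, and copies of general lengths appear in
\cite{kl}. The count of markers in Lemma~\ref{lem:g} and the use of Birkhoff-typical sequences
come from \cite{sw}. Building horseshoes by pigeonholing and shadowing goes back to Katok
\cite{k}; see \cite{pu} for conformal maps. Other ways of excluding misaligned returns can be
found in \cite{acw} and \cite{t}. Lemma~\ref{lem:count} is a weak form of the easy half of
Bowen's formula \cite{b,r}, which is known for $C^1$ maps (see \cite{rugh}).

Section~\ref{sec:horse} bounds $\dim_HE(\alpha,\beta)$ from below in terms of a horseshoe,
and Section~\ref{sec:red} constructs the horseshoes. Two routine lemmas are proved in
Section~\ref{sec:aux}.

\tableofcontents

\section{The case of a horseshoe}\label{sec:horse}

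We may and do assume, in the whole paper, that
\[
\lambda=\min_\Lambda|Df|>1 .
\]
Indeed, if $|Df^n|>1$ on $\Lambda$, then $h=\sum_{j=0}^{n-1}|Df^j|$ satisfies
$h(fx)|D_xf|>h(x)$ on $\Lambda$, and it suffices to multiply the lengths of tangent vectors by
a smooth function close to $h$. This change of metric is conformal and bi-Lipschitz, so it
affects neither the hypotheses nor the conclusion of Theorem~\ref{thm:1}.
Since $f$ is $C^1$ and conformal on $\Lambda$, for each fixed $n$ we have
\begin{equation}\label{eq:conf}
\log\frac{d(f^nx,f^ny)}{d(x,y)}-\log|D_xf^n|\longrightarrow0
\qquad\text{as } d(x,y)\to0,
\end{equation}
uniformly over distinct $x,y\in\Lambda$.

Let $\NN=\{0,1,\dots\}$. For $m\ge2$ let $\sigma$ be the shift on
$\Sigma=\{0,\dots,m\}^\NN$, and write $|\omega\wedge\omega'|$ for the length of the longest
common prefix of $\omega,\omega'\in\Sigma$.

\begin{defi}
A \emph{horseshoe} of type $(m,N)$, where $m\ge2$ and $N\ge1$, is the image $J$ of a
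continuous injection $\pi\colon\Sigma\to\Lambda$ such that $f^N\circ\pi=\pi\circ\sigma$ and
\begin{equation}\label{eq:K}
\pi(111\cdots)\notin K,\qquad\text{where } K=\bigcup_{0<j<N}f^jJ .
\end{equation}
\end{defi}

\begin{thm}\label{thm:2}
Let $J$ be a horseshoe of type $(m,N)$ and let $s>0$ satisfy $\max_J|Df^N|^s<m$.
Then $\dim_HE(\alpha,\beta)\ge s$ whenever $0\le\alpha\le\beta\le\infty$.
\end{thm}

The rest of this section proves Theorem~\ref{thm:2}. Write $F=f^N$. Let $\nu$ be the uniform
Bernoulli measure on $\{1,\dots,m\}^\NN\subset\Sigma$, so that the letter $0$ is kept aside as
a marker, and put
\[
\chi=\int\log|D_{\pi\xi}F|\,d\nu(\xi)>0 .
\]

\subsection{Copying prefixes at dyadic times}
The lengths of the copies are given by the following lemma, proved in Section~\ref{sec:aux}.

\begin{lem}\label{lem:L}
For $0\le a\le b\le\infty$ there is a nondecreasing unbounded sequence of integers
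$(L_k)_{k\ge7}$ with $1\le L_k\le k^2$, $\liminf L_k/k=a$ and $\limsup L_k/k=b$.
\end{lem}

Take $a=\log2/(\chi\beta)$ and $b=\log2/(\chi\alpha)$, with $1/0=\infty$ and $1/\infty=0$.
Then
\begin{equation}\label{eq:L}
\liminf_{k\to\infty}\frac{k\log2}{\chi L_k}=\alpha,\qquad
\limsup_{k\to\infty}\frac{k\log2}{\chi L_k}=\beta .
\end{equation}
Note that $2L_k\le2^k$, since $k\ge7$. For $\xi\in\{1,\dots,m\}^\NN$ define
$\omega=g(\xi)\in\Sigma$ from left to right by $\omega_0=0$, by
\[
\omega_{2^k+i}=\omega_i\quad(0\le i<L_k),\qquad
\omega_{2^k+L_k}=\min\bigl(\{1,2\}\setminus\{\omega_{L_k}\}\bigr)
\]
for each $k\ge7$, and by $\omega_n=\xi_n$ at all other positions $n$, which we call
\emph{free}. The map $g$ is continuous. The set of free positions does not depend on $\xi$,
and it has density one, because only $O(\log^3n)$ of the first $n$ positions are not free.

\begin{lem}\label{lem:g}
If $\omega=g(\xi)$ and $k\ge7$, then
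\[
\max_{0<n<2^{k+1}}|\omega\wedge\sigma^n\omega|=|\omega\wedge\sigma^{2^k}\omega|=L_k .
\]
\end{lem}
\begin{proof}
The second equality holds by construction. Let $0<n<2^{k+1}$. If $\omega_n\ne0$, then
$|\omega\wedge\sigma^n\omega|=0$. Otherwise $2^j\le n<2^j+L_j$ for some $7\le j\le k$.
For $n=2^j$ the common prefix has length $L_j\le L_k$. For $n>2^j$, slide a window of length
$L_j$ from position $2^j$ to position $n$. It loses the zero at $2^j$, and it gains no zero,
since it stays to the left of $2^{j+1}$. So it no longer shows the prefix of $\omega$, and
$|\omega\wedge\sigma^n\omega|<L_j$.
\end{proof}

\subsection{Reading distances from the coding}

\begin{lem}\label{lem:dist}
There is a nondecreasing sequence $\eps_\ell=o(\ell)$ such that, if $x=\pi\omega$,
$y=\pi\omega'$ and $|\omega\wedge\omega'|=\ell<\infty$, then
\[
\bigl|\,\log d(x,y)+\log|D_xF^\ell|\,\bigr|\le\eps_\ell .
\]
\end{lem}
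\begin{proof}
The pairs $(\pi\omega,\pi\omega')$ with $|\omega\wedge\omega'|=j$ form a compact set $C_j$
disjoint from the diagonal, and $F\times F$ maps $C_j$ into $C_{j-1}$ for $j\ge1$.
Hence the numbers
\[
e_0=\max_{C_0}|\log d(x,y)|,\qquad
e_j=\max_{C_j}\left|\log\frac{d(Fx,Fy)}{d(x,y)}-\log|D_xF|\right|\quad(j\ge1)
\]
are finite. By \eqref{eq:conf} and the uniform continuity of $\pi$ they tend to $0$.
Summing along the pairs $(F^ix,F^iy)\in C_{\ell-i}$, $0\le i\le\ell$, gives the lemma with
$\eps_\ell=e_0+\dots+e_\ell$.
\end{proof}

\subsection{Typical points have the prescribed rates}

\begin{lem}\label{lem:rates}
For $\nu$-almost every $\xi$, the point $x=\pi g(\xi)$ belongs to $E(\alpha,\beta)$.
\end{lem}
\begin{proof}
By Birkhoff's theorem almost every $\xi$ is generic for $\nu$, that is, the averages of each
continuous function on $\Sigma$ along its orbit converge to the integral. This property can be
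tested on indicators of cylinders, so it survives a change of letters on a set of density
zero. Thus $\omega=g(\xi)$ is generic as well, with two consequences.

First, $\log|D_xF^\ell|\sim\chi\ell$. Second, $\omega$ contains arbitrarily long runs of the
letter $1$, so the $F$-orbit of $x$ accumulates at $\pi(111\cdots)$. Since $K$ is compact and
$FK\subset K$, condition \eqref{eq:K} gives $x\notin K$. But $f^jx\in K$ whenever $N$ does
not divide $j$. For these $j$ the distances $d(f^jx,x)$ are therefore bounded away from zero.

Put $\rho_n=\min_{0<j\le n}d(f^jx,x)$, and define $k$ by $N2^k\le n<N2^{k+1}$.
As $|D_xF^\ell|$ and $\eps_\ell$ are nondecreasing in $\ell$, Lemmas~\ref{lem:g}
and~\ref{lem:dist} give, for $k\ge7$,
\[
\Bigl|\,\log\min_{0<i\le n/N}d(F^ix,x)+\log|D_xF^{L_k}|\,\Bigr|\le\eps_{L_k}.
\]
This minimum is positive and tends to zero, so it equals $\rho_n$ for large $n$. Hence
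\[
\frac{\log n}{-\log\rho_n}\sim\frac{k\log2}{\chi L_k},
\]
and by \eqref{eq:L} the left side has lower limit $\alpha$ and upper limit $\beta$.

It remains to pass from $\rho_n$ to $\tau_r(x)$. As $r\to0$, the integer $n=\tau_r(x)$ tends
to infinity and satisfies $\rho_n<r\le\rho_{n-1}$, so that
\[
\frac{\log n}{-\log\rho_n}\le\frac{\log\tau_r(x)}{-\log r}\le\frac{\log n}{-\log\rho_{n-1}} .
\]
Thus all limit values of the middle term lie in $[\alpha,\beta]$. The inequalities
$\tau_{2\rho_n}(x)\le n<\tau_{\rho_n}(x)$ show that $\alpha$ and $\beta$ are among them.
\end{proof}

\subsection{Typical points form a large set}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Let $\mu$ be the image of $\nu$ under $\pi\circ g$. A cylinder $Z\subset\Sigma$ of length
$\ell$ prescribes the letters at $\ell-o(\ell)$ free positions, so
$\mu(\pi Z)\le m^{-\ell+o(\ell)}$, uniformly in $Z$. In particular $\mu$ has no atoms.

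Let $A\subset J$ be a closed set with at least two points, and let $\ell\ge0$ be the length of
the smallest cylinder containing $\pi^{-1}A$. Then $|\omega\wedge\omega'|=\ell$ for some
$\omega,\omega'\in\pi^{-1}A$, and Lemma~\ref{lem:dist} gives
\[
\diam A\ge e^{-\eps_\ell}\bigl(\max_J|DF|\bigr)^{-\ell},
\qquad\text{while}\qquad \mu(A)\le m^{-\ell+o(\ell)} .
\]
Since $\max_J|DF|^s<m$, there is a constant $c$ such that $\mu(A)\le c\,(\diam A)^s$ for all
closed $A\subset J$. If countably many closed sets $A_i\subset J$ cover
$E(\alpha,\beta)\cap J$, then $\sum_i\mu(A_i)\ge1$ by Lemma~\ref{lem:rates}, whence
$\sum_i(\diam A_i)^s\ge1/c$. Therefore $\dim_HE(\alpha,\beta)\ge s$.
\end{proof}

\section{Reduction to a horseshoe}\label{sec:red}

Write $\Delta=\dim_H\Lambda$. We have to supply the horseshoes required by
Theorem~\ref{thm:2}.

\begin{prop}\label{pro:horse}
If $0<s<\Delta$, then $\Lambda$ contains a horseshoe $J$ of some type $(m,N)$ with
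$\max_J|Df^N|^s<m$.
\end{prop}

Fix $\theta\in(0,1)$ with $s<\theta^5\Delta$. Our tool is the classical shadowing lemma for
expanding maps, whose proof is recalled in Section~\ref{sec:aux}.

\begin{lem}\label{lem:shadow}
There are $\eta,\delta>0$ with the following properties.

\textup{(a)} If $x,y\in\Lambda$ and $d(x,y)\le2\eta$, then
\[
d(fx,fy)\ge|D_xf|^\theta d(x,y)\qquad\text{and}\qquad|D_yf|^\theta\le|D_xf| .
\]

\textup{(b)} If $x_0,x_1,\ldots\in\Lambda$ and $d(fx_n,x_{n+1})<\delta$ for all $n$, then
there is a unique $x\in\Lambda$, the \emph{shadow} of the sequence, such that
$d(f^nx,x_n)\le\eta$ for all $n$.
\end{lem}

Iterating (a), we see that if $x,y\in\Lambda$ and $d(f^jx,f^jy)\le2\eta$ for $0\le j<n$, then
\begin{equation}\label{eq:exp}
d(x,y)\le|D_xf^n|^{-\theta}\diam\Lambda\le\lambda^{-\theta n}\diam\Lambda .
\end{equation}
We also fix a partition of $\Lambda$ into sets $U_1,\dots,U_q$ of diameter less than $\delta$.

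\subsection{Counting periodic points}
For a periodic point $p\in\Lambda$ let $n(p)$ be its least period, and put
$M(p)=|D_pf^{n(p)}|\ge\lambda^{n(p)}$.

\begin{lem}\label{lem:count}
There are arbitrarily large $R$ such that at least $R^{\theta^3\Delta}$ periodic points
$p\in\Lambda$ satisfy $M(p)\le R$.
\end{lem}
\begin{proof}
Let $Y$ be the set of $y\in\Lambda$ such that $d(f^ny,y)<\delta$ for infinitely many $n$.
Every orbit in $\Lambda$ visits some $U_i$ infinitely often, hence meets $Y$. Thus
$\Lambda=\bigcup_{j\ge0}(f|_\Lambda)^{-j}Y$. By (a), $f$ does not decrease distances on small
subsets of $\Lambda$, so taking preimages under $f|_\Lambda$ does not increase Hausdorff
dimension. It follows that $\dim_HY=\Delta$.

Let $y\in Y$ and let $n\ge1$ satisfy $d(f^ny,y)<\delta$. Let $p$ be the shadow of the sequence
obtained by repeating $y,fy,\dots,f^{n-1}y$ forever. By uniqueness $f^np=p$, so $n=k\,n(p)$
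for some $k\ge1$. By \eqref{eq:exp}, $y$ lies in the closed ball $B_{p,k}$ of center $p$ and
radius $M(p)^{-k\theta}\diam\Lambda$. So each point of $Y$ lies in $B_{p,k}$ for infinitely
many pairs $(p,k)$.

Suppose that the lemma fails. Grouping the points according to $2^{j-1}<M(p)\le2^j$, and using
$\theta^3<\theta^2$, we get $\sum_pM(p)^{-\theta^2\Delta}<\infty$. Since $M(p)\ge\lambda>1$,
summing the geometric series in $k$ yields
\[
\sum_p\sum_{k\ge1}(\diam B_{p,k})^{\theta\Delta}<\infty .
\]
The balls still cover $Y$ after finitely many of them are removed. Hence
$\dim_HY\le\theta\Delta<\Delta$, a contradiction.
\end{proof}

\subsection{Gluing periodic orbits}

\begin{proof}[Proof of Proposition~\ref{pro:horse}]
Take a large $R$ as in Lemma~\ref{lem:count}, and $\lceil R^{\theta^3\Delta}\rceil$ periodic
points with $M(p)\le R$. Their least periods are at most $T=\log R/\log\lambda$. Among the
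points lying on a same orbit keep only one, and sort the remaining points by their least
period and by the set $U_i$ that contains them. Some class has at least
$R^{\theta^3\Delta}/(qT^2)$ elements. For $R$ large enough we thus obtain points
\[
p_0,\dots,p_m,\qquad m\ge R^{\theta^4\Delta}\ge2,
\]
which lie on distinct orbits, have the same least period $N$, and are less than $\delta$ apart.

For $\omega\in\Sigma$ let $\pi\omega$ be the shadow of the sequence
\[
p_{\omega_0},fp_{\omega_0},\dots,f^{N-1}p_{\omega_0},\
p_{\omega_1},fp_{\omega_1},\dots,f^{N-1}p_{\omega_1},\ \dots,
\]
and put $J=\pi\Sigma$. Uniqueness of shadows gives $f^N\circ\pi=\pi\circ\sigma$ and
$\pi(aaa\cdots)=p_a$ for each letter $a$. By \eqref{eq:exp}, $\pi$ is continuous.
If $\pi\omega=\pi\omega'$, then for each $i$ the orbits of $p_{\omega_i}$ and $p_{\omega'_i}$
stay within $2\eta$ of each other for $N$ steps, hence forever, and \eqref{eq:exp} gives
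$\omega_i=\omega'_i$. So $\pi$ is injective.

To check \eqref{eq:K}, suppose that $p_1=f^jy$ with $y\in J$ and $0<j<N$. Then
$f^{N-j}p_1=f^Ny$ is a point of $J$ fixed by $f^N$. Its code is constant, so it is some $p_a$.
The orbits being distinct, $a=1$. Thus $f^{N-j}p_1=p_1$, although $N$ is the least period of
$p_1$. This contradiction shows that $J$ is a horseshoe.

Finally, the second inequality in (a) gives
$|D_{\pi\omega}f^N|^\theta\le M(p_{\omega_0})\le R$, so that
\[
\max_J|Df^N|^s\le R^{s/\theta}<R^{\theta^4\Delta}\le m .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Clearly $0\le\dim_HE(\alpha,\beta)\le\Delta$. By Proposition~\ref{pro:horse} and
Theorem~\ref{thm:2}, $\dim_HE(\alpha,\beta)\ge s$ for every $s\in(0,\Delta)$.
\end{proof}

\section{Proofs of the two routine lemmas}\label{sec:aux}

\begin{proof}[Proof of Lemma~\ref{lem:L}]
For $c\in[0,\infty]$ and $k\ge1$ put $u_c(k)=\min(k^2,ck+\sqrt k)$. This quantity is
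nondecreasing in $c$ and in $k$, lies between $\sqrt k$ and $k^2$, and satisfies
$u_c(k)/k\to c$. Let $k_j=2^{3^j}$ for $j\ge0$, and set
\[
L_k=\bigl\lfloor\max\bigl(u_a(k),u_b(k_j)\bigr)\bigr\rfloor
\qquad\text{for } k_j\le k<k_{j+1}.
\]
This sequence is nondecreasing and $\lfloor u_a(k)\rfloor\le L_k\le u_b(k)$. So it is
unbounded, $1\le L_k\le k^2$, and all limit values of $L_k/k$ lie in $[a,b]$. Along $k=k_j$
the limit is $b$. Along $k=k_{j+1}-1=k_j^3-1$ it is $a$, because $u_b(k_j)\le k_j^2=o(k)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:shadow}]
Since $|Df|\ge\lambda>1$ on $\Lambda$ and $\theta<1$, property (a) holds for all small $\eta$,
by \eqref{eq:conf} and the uniform continuity of $|Df|$. It implies \eqref{eq:exp}, hence the
uniqueness in (b).

Fix $\lambda'\in(1,\lambda)$. By the inverse function theorem and the compactness of
$\Lambda$, we can take $\eta$ so small that the closed balls satisfy
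\[
\overline B(x,\eta)\subset V\quad\text{and}\quad
f\overline B(x,\eta)\supset\overline B(fx,\lambda'\eta)\qquad\text{for all } x\in\Lambda .
\]
Put $\delta=(\lambda'-1)\eta$. For a sequence as in (b), the balls $B_n=\overline B(x_n,\eta)$
satisfy $fB_n\supset B_{n+1}$. The nested compact sets
$B_0\cap f^{-1}B_1\cap\dots\cap f^{-n}B_n$ are therefore nonempty, and they have a common point
$x$. The orbit of $x$ stays in $V$, so $x\in\Lambda$.
\end{proof}

\end{document}
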